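\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Sharp R\'enyi Entropy Power Inequalities\\ for Dependent Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves R\'enyi entropy power inequalities (R-EPIs) which do not require independent summands. Let $n$ random vectors in $\R^d$ have an arbitrary joint density, and let them be added with independent random phases; the phases have no effect if the joint law is circularly symmetric. The order-$\alpha$ R\'enyi entropy power of the sum is shown to be at least an explicit constant times the sum of the conditional entropy powers of the summands, each given all the others. In every even dimension, and for every order $\alpha\in(\frac{d}{d+2},\infty]$, the constant is the best one which does not depend on $n$. For smaller orders there is no such constant. In odd dimensions the constant is optimal for $\alpha\le\frac{d}{d+1}$, and it is within a factor $(2/\pi)^{1/d}$ of the optimum otherwise. On the real line, the inequality holds for a deterministic choice of signs. At $\alpha=\infty$, the polydisc slicing theorem is extended, with the same sharp constant, to all bounded Reinhardt domains. The proofs rely on an identity for planar random walks and on one-dimensional changes of variables.
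\end{abstract}

\section{Introduction}
\label{sec:intro}

For a random vector $X$ in $\R^d$ with differential entropy $h(X)$, let $N(X)=\exp(\frac2d h(X))$. The entropy power inequality (EPI) of Shannon \cite{Shannon} and Stam \cite{Stam} asserts that
\begin{align}\label{eq:EPI}
N\Bigl(\sum_{k=1}^n X_k\Bigr)\ge \sum_{k=1}^n N(X_k)
\end{align}
whenever $X_1,\ldots,X_n$ are independent. Much effort has gone into replacing the Shannon entropy in \eqref{eq:EPI} by a R\'enyi entropy, and into relaxing the independence. This paper does both at once.

\begin{definition}[R\'enyi entropy power]
Let $\alpha\in(0,1)\cup(1,\infty]$ and $\alpha'=\frac{\alpha}{\alpha-1}$, with $\infty'=1$. If $X$ has a density $f_X$ on $\R^d$, its R\'enyi entropy and R\'enyi entropy power of order $\alpha$ are
\begin{align}
h_\alpha(X)=-\alpha'\log\|f_X\|_\alpha,\qquad N_\alpha(X)=\exp\bigl(\tfrac2d\,h_\alpha(X)\bigr).
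\end{align}
\end{definition}

\begin{definition}[Conditional R\'enyi entropy power]
Following Arimoto \cite{Arimoto}, if $X$ has a conditional density given $Y$, let
\begin{align}
h_\alpha(X|Y)=-\alpha'\log\E\,\bigl\|f_{X|Y}(\cdot|Y)\bigr\|_\alpha,\qquad
N_\alpha(X|Y)=\exp\bigl(\tfrac2d\,h_\alpha(X|Y)\bigr).
\end{align}
\end{definition}

For independent summands and $\alpha>1$, Bobkov and Chistyakov \cite{BC} proved that
\begin{align}\label{eq:BC}
N_\alpha\Bigl(\sum_{k=1}^n X_k\Bigr)\ge c\sum_{k=1}^n N_\alpha(X_k)
\end{align}
with $c=\frac1e\,\alpha^{\frac1{\alpha-1}}$. Ram and Sason \cite{RS} raised the constant to $\alpha^{\frac1{\alpha-1}}(1-\frac1{n\alpha'})^{n\alpha'-1}$, and they asked about orders below~1. Wu and Li \cite{WuLi} showed that these constants are the best dimension-free ones, and that they are not attained in any fixed dimension when $\alpha$ is finite. For $\alpha=\infty$, the best constant in each dimension was found by Madiman, Melbourne and Xu \cite{MMX}, using the slicing theorems in \cite{Ball,OP,Brzezinski}. For $\alpha<1$, inequality \eqref{eq:BC} was proved under convexity assumptions in \cite{MM,LMM}, and it was shown in \cite{LMM} that no positive constant works for all densities and all dimensions. A conjecture of Wang and Madiman \cite{WM} on the extremal densities was disproved in \cite{JLPP}. The positive results in these works rest on Young's convolution inequality or on products of characteristic functions, so independence is essential to their proofs.

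For the Shannon entropy, conditions under which an EPI survives dependence were given by Takano \cite{Takano}, Johnson \cite{Johnson} and Rioul \cite{Rioul}, and for log-supermodular densities by Madiman, Melbourne and Roberto \cite{MMR}. The closest to our setting is the work of Hao and Jog \cite{HJ}, who proved that $h(n^{-1/2}\sum_k X_k)\ge\frac1n h(X_1,\ldots,X_n)$ for real variables whose joint law is invariant under sign changes. We know of no counterpart of these results for $\alpha\ne1$.

Let $X_{-k}=(X_j)_{j\ne k}$. As in \cite{Johnson,MMR}, the contribution of $X_k$ is measured by its conditional entropy power given the other summands. Something must also prevent the summands from cancelling. Indeed, let $G,X_1,\ldots,X_{n-1}$ be independent Gaussian vectors and $X_n=G-\sum_{k<n}X_k$. The sum is $G$, while each $N_\alpha(X_k|X_{-k})$ tends to $N_\alpha(G)$ as the variances of $X_1,\ldots,X_{n-1}$ grow. We rule out such cancellation by random phases.

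\begin{definition}[Incoherent sum]\label{def:sum}
Identify $\R^d$ with $\C^m$ if $d=2m$, and with $\R\times\C^m$ if $d=2m+1$. Let $\Theta$ be the random map which multiplies each complex coordinate by a uniform phase, and the real coordinate (if any) by a uniform sign, all independently. The incoherent sum of $X_1,\ldots,X_n$ is
\begin{align}
S_n=\sum_{k=1}^n\Theta_kX_k,
\end{align}
where $\Theta_1,\ldots,\Theta_n$ are independent copies of $\Theta$, independent of $(X_1,\ldots,X_n)$.
\end{definition}

If $(\Theta_1X_1,\ldots,\Theta_nX_n)$ has the same law as $(X_1,\ldots,X_n)$, then $S_n$ is distributed as the ordinary sum. For $d=2$, this means that the phases are independent and uniform while the amplitudes have any joint density.

\begin{question}\label{q}
For which $\alpha$ and $d$ is there a constant $c>0$ such that
\begin{align}\label{eq:question}
N_\alpha(S_n)\ge c\sum_{k=1}^n N_\alpha(X_k|X_{-k})
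\end{align}
for every $n\ge2$ and every joint density of $(X_1,\ldots,X_n)$? What is the best such constant?
\end{question}

Theorem~\ref{thm:even} answers Question~\ref{q} completely in even dimensions, that is, for complex random vectors. A positive constant exists if and only if $\alpha>\frac d{d+2}$, and for $d=2m$ the best one is
\begin{align}\label{eq:c-even}
c_{\alpha,d}=\alpha^{\frac1{\alpha-1}}\prod_{j=0}^{m-1}\Bigl(1+\frac1{\alpha'+j}\Bigr)^{-\frac{\alpha'+j}{m}},
\end{align}
where $\alpha^{\frac1{\alpha-1}}$ is read as 1 for $\alpha=\infty$. This value is approached by i.i.d.\ summands, so dependence does not lower the constant at all. Theorem~\ref{thm:odd} gives the same threshold in odd dimensions, with a constant which we prove to be optimal only for $\alpha\le\frac d{d+1}$. For $d=1$, it shows that any jointly continuous random variables satisfy an R-EPI after a suitable change of signs.

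The paper has the following structure. Section~\ref{sec:tools} collects the tools. Section~\ref{sec:even} proves the sharp R-EPI in even dimensions and derives a slicing inequality from it. Section~\ref{sec:odd} treats odd dimensions and the real line. Section~\ref{sec:example} gives an application to filtering, and Section~\ref{sec:summary} is a summary.

\section{Analytical Tools}
\label{sec:tools}

\subsection{Basic Inequalities}

\begin{notation}
We write $p=\alpha'$, so that $1-p=\frac1{1-\alpha}$ for finite $\alpha$. Thus $p>1$ means that $1<\alpha<\infty$, and $p<-\frac d2$ means that $\frac d{d+2}<\alpha<1$. For $p<0$ we use the conventions $0^{1/p}=\infty$ and $\infty^p=0$. All functions are Borel, and logarithms are natural. Let
\begin{align}
e_s&=\Bigl(1+\frac1s\Bigr)^s, && s>0\ \text{ or }\ s<-1,\\
\Omega_d(s)&=\int_{\R^d}\Bigl(1+\frac{d-|y|^2}{2s}\Bigr)_+^{s}\dd y, && s>0\ \text{ or }\ s<-\tfrac d2,
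\end{align}
and $e_0=1$. Note that $e_{p-1}=\alpha^{\frac1{\alpha-1}}$.
\end{notation}

Integration of two coordinates in polar form gives
\begin{align}\label{eq:Omega}
\Omega_2(s)=2\pi e_s,\qquad \Omega_{d+2}(s)=2\pi e_s\,\Omega_d(s+1).
\end{align}
For every $d$ and $\alpha>\frac d{d+2}$, define
\begin{align}\label{eq:c}
c_{\alpha,d}=\frac{2\pi e_{p-1}}{\Omega_d(p)^{2/d}}.
\end{align}
By \eqref{eq:Omega}, this agrees with \eqref{eq:c-even} for even $d$.

\begin{fact}[H\"older's and Minkowski's inequalities]\label{fact:Holder}
Let $p>1$ or $p<0$.
\begin{enumerate}
\item If $F\ge0$ and $G>0$ are functions on a measure space, and $0<\int G<\infty$, then
\begin{align}\label{eq:Holder}
\Bigl(\int F^{1/p}\,G^{1-1/p}\Bigr)^p\le\Bigl(\int F\Bigr)\Bigl(\int G\Bigr)^{p-1}.
\end{align}
\item The power mean $(\E\,\xi^{1/p})^p$ of a non-negative random variable $\xi$ is non-decreasing and homogeneous in $\xi$, and it is at most $\E\,\xi$. For a measurable family $\{\xi_y\}$ of such variables,
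\begin{align}\label{eq:Minkowski}
\int\bigl(\E\,\xi_y^{1/p}\bigr)^p\dd y\le\Bigl(\E\Bigl(\int\xi_y\dd y\Bigr)^{1/p}\Bigr)^p.
\end{align}
\end{enumerate}
\end{fact}

Inequality \eqref{eq:Holder} is Jensen's inequality for the convex function $t\mapsto t^p$, and \eqref{eq:Minkowski} expresses the concavity of power means of order less than~1.

\begin{fact}[Bernoulli's inequality]\label{fact:Bernoulli}
Suppose that either $0<r\le s$ and $1+\frac yr>0$, or $r\le s<0$ and $1+\frac ys>0$. Then both $1+\frac yr$ and $1+\frac ys$ are positive, and
\begin{align}
\Bigl(1+\frac yr\Bigr)^r\le\Bigl(1+\frac ys\Bigr)^s.
\end{align}
\end{fact}

\begin{notation}
For $s>1$ or $s<0$, and $q\in[0,\infty)^n$, let
\begin{align}\label{eq:W}
W_s(q)=\inf\Bigl\{\sum_{k=1}^n t_k^s\,q_k\colon\ t_k>0,\ \sum_{k=1}^n t_k=1\Bigr\}.
\end{align}
\end{notation}

\begin{fact}\label{fact:W}
\begin{enumerate}
\item If all the $q_k$ are positive, then $W_s(q)=\bigl(\sum_k q_k^{1/(1-s)}\bigr)^{1-s}$.
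\item Let $b_1,\ldots,b_n$ be real numbers with a positive sum, all of them positive if $s<0$. Then
\begin{align}\label{eq:split}
W_s(q)\Bigl(\sum_k b_k\Bigr)^s\le\sum_k q_k\,(b_k)_+^s.
\end{align}
\end{enumerate}
\end{fact}

In the first item, the convex function in \eqref{eq:W} is minimized by $t_k\propto q_k^{1/(1-s)}$. For the second, take $t_k\propto(b_k)_+$; when $s>1$, zero weights are allowed by continuity, and $\sum_k(b_k)_+\ge\sum_kb_k$.

\subsection{An Identity for Planar Random Walks}

For $x=(x_1,\ldots,x_n)\in(\R^d)^n$, write $S(x)=\sum_k\Theta_kx_k$. When $d=2$, this is the endpoint of a walk with step lengths $|x_k|$ and uniform directions.

\begin{lemma}\label{lem:walk}
Let $d=2$, and let $\rho\ge0$ be radial and locally integrable on $\C$. Define
\begin{gather}
R(y)=\int_{|w|\le|y|}\rho(w)\dd w,\qquad J(x)=\E\,\rho(S(x)),\\
z_k(x)=\int_{|y|\le|x_k|}J(x_1,\ldots,x_{k-1},y,x_{k+1},\ldots,x_n)\dd y.\label{eq:zk}
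\end{gather}
Then, for every $x\in\C^n$,
\begin{align}\label{eq:walk}
\sum_{k=1}^n z_k(x)=\E\,R(S(x)).
\end{align}
\end{lemma}

\begin{pf}
By Tonelli's theorem and the rotation invariance of a disc,
\begin{align}
z_k(x)=\E\int_{|y|\le|x_k|}\rho\Bigl(y+\sum_{j\ne k}\Theta_jx_j\Bigr)\dd y.
\end{align}
Both sides of \eqref{eq:walk} are therefore linear in $\rho$, and bounded by $n$ times the $L^1$ norm of $\rho$ on the disc of radius $\sum_k|x_k|$. We may thus assume that $\rho$ is a smooth function of $|y|^2$. The vector field $V(y)=R(y)\,y/(2\pi|y|^2)$ is then smooth, and its divergence is $\rho$. Since $\Theta_kx_k$ is uniform on the circle of radius $|x_k|$, the divergence theorem gives
\begin{align}
z_k(x)=2\pi\,\E\bigl\langle V(S(x)),\Theta_kx_k\bigr\rangle.
\end{align}
Summing over $k$ yields $2\pi\,\E\langle V(S(x)),S(x)\rangle=\E\,R(S(x))$.
\end{pf}

When $\rho$ tends to a point mass at the origin, \eqref{eq:walk} becomes $\sum_k\mathbb{P}\bigl(|\sum_{j\ne k}\Theta_jx_j|<|x_k|\bigr)=1$. For $n\ge3$ equal steps this is a classical theorem of Rayleigh, and for three arbitrary steps it is the lemma on which Bernardi \cite{Bernardi} bases his proof of that theorem.

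\subsection{R\'enyi Entropy Power in the Central Limit Theorem}

\begin{fact}\label{fact:CLT}
Let $Y_1,Y_2,\ldots$ be i.i.d.\ in $\R^d$, with a bounded, compactly supported, radially non-increasing density and covariance $\sigma^2I$. For $\alpha\in(0,1)\cup(1,\infty]$,
\begin{align}
\lim_{n\to\infty}\frac1n\,N_\alpha(Y_1+\cdots+Y_n)=2\pi e_{p-1}\,\sigma^2.
\end{align}
\end{fact}

The limit is the R\'enyi entropy power of a Gaussian vector with covariance $\sigma^2I$. For finite $\alpha$, Fact~\ref{fact:CLT} is proved in \cite[Section~2]{LMM}. For $\alpha=\infty$, it follows from the uniform local limit theorem \cite[Section~19]{BR}.

\section{A Sharp R\'enyi EPI in Even Dimensions}
\label{sec:even}

\begin{theorem}\label{thm:even}
Let $d=2m$ and $\alpha\in(\frac d{d+2},1)\cup(1,\infty]$. Let $X_1,\ldots,X_n$ be random vectors in $\R^d$ with an arbitrary joint density, and let $S_n$ be their incoherent sum. Then
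\begin{align}\label{eq:main}
N_\alpha(S_n)\ge c_{\alpha,d}\sum_{k=1}^n N_\alpha(X_k|X_{-k}),
\end{align}
with $c_{\alpha,d}$ in \eqref{eq:c-even}. Moreover:
\begin{enumerate}
\item No larger constant is valid for all $n$, even for i.i.d.\ spherically symmetric summands.
\item For $0<\alpha\le\frac d{d+2}$, no positive constant is valid for all $n$.
\item The constant $c_{\alpha,d}$ tends to 1 as $\alpha\to1$, and $c_{\infty,d}=(m!)^{1/m}/(m+1)$.
\item For $\alpha>1$, $c_{\alpha,d}$ decreases to the Bobkov--Chistyakov constant $\frac1e\,\alpha^{\frac1{\alpha-1}}$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

We first prove a dual inequality, in which the law of the summands does not appear. For $\psi\ge0$ on $\R^d$ and $x\in(\R^d)^n$, let
\begin{align}
\M\psi(x)=\bigl(\E\,\psi(S(x))^{1/p}\bigr)^p.
\end{align}
Call $q=(q_1,\ldots,q_n)$ \emph{admissible} if each $q_k$ is a non-negative integrable function of $x_{-k}=(x_j)_{j\ne k}$. In that case, put $Q_k=\int q_k\dd x_{-k}$ and $Q=(Q_1,\ldots,Q_n)$.

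\begin{proposition}\label{prop:even}
Let $d$ be even, and let either $1<p\le s$ or $p\le s<-\frac d2$. For every integrable $\psi\ge0$ and every admissible $q$,
\begin{align}\label{eq:dual}
\int W_s(q)\,\M\psi\dd x\le K_d(s)\,W_{s+d/2}(Q)\int\psi,\qquad
K_d(s)=\frac{\Omega_d(s)}{(2\pi e_{p-1})^{d/2}}.
\end{align}
\end{proposition}

The proposition resembles a Brascamp--Lieb inequality in which power means replace geometric means. Its proof is in the spirit of Barthe's transportation argument \cite{Barthe}, followed by an induction on coordinates in the manner of Knothe \cite{Knothe}.

\begin{pf}
\emph{Step 1: reductions for $d=2$.} Here $K_2(s)=e_s/e_{p-1}$. Replacing $\psi(y)$ by $(\E\,\psi(\Theta y)^{1/p})^p$ leaves $\M\psi$ unchanged and, by Fact~\ref{fact:Holder}, does not increase $\int\psi$. Changing $\psi$ on a null set changes $\M\psi$ only on a null set. Since $\M$ is monotone and homogeneous, we may add a small multiple of a Gaussian density to $\psi$ and normalize. Hence we assume that $\psi$ is radial, $0<\psi<\infty$, and $\int\psi=1$.

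\emph{Step 2: a pointwise bound on $\M\psi$.} Define
\begin{align}
\Phi(y)=\int_{|w|\le|y|}\psi(w)\dd w,\qquad u=(1-\Phi)^{1/p},\qquad \rho=\psi\,u^{1-p}.
\end{align}
The function $u$ is continuous and positive, and $\rho$ is radial and locally integrable. In the notation of Lemma~\ref{lem:walk},
\begin{align}
R(y)=\int_0^{\Phi(y)}(1-v)^{\frac1p-1}\dd v=p\,\bigl(1-u(y)\bigr).
\end{align}
With $z=\sum_kz_k(x)\ge0$, Lemma~\ref{lem:walk} therefore gives
\begin{align}\label{eq:Eu}
\E\,u(S(x))=1-\frac zp>0.
\end{align}
Since $\psi^{1/p}=\rho^{1/p}u^{1-1/p}$, it follows that
\begin{align}
\M\psi&\le J\Bigl(1-\frac zp\Bigr)^{p-1}\label{eq:pt1}\\
&=\frac J{e_{p-1}}\Bigl(1+\frac{1-z}{p-1}\Bigr)^{p-1}\\
&\le\frac J{e_{p-1}}\Bigl(1+\frac{1-z}{s}\Bigr)^{s},\label{eq:pt3}
\end{align}
where \eqref{eq:pt1} is due to \eqref{eq:Holder} and \eqref{eq:Eu}, and \eqref{eq:pt3} is Fact~\ref{fact:Bernoulli} with $r=p-1$. The positivity required in Fact~\ref{fact:Bernoulli} follows from \eqref{eq:Eu} if $p>1$, and from $z\ge0$ and $s<-1$ if $p<0$.

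\emph{Step 3: splitting the bound among the summands.} Fix positive weights $t_k$ with sum~1, and let
\begin{align}
b_k=t_k\Bigl(1+\frac1s\Bigr)-\frac{z_k}s.
\end{align}
Then $\sum_kb_k=1+\frac{1-z}s>0$, and every $b_k$ is positive if $s<-1$. By \eqref{eq:pt3} and \eqref{eq:split},
\begin{align}\label{eq:pt4}
W_s(q)\,\M\psi\le\frac1{e_{p-1}}\sum_{k=1}^n q_k\,(b_k)_+^s\,J.
\end{align}
Fix $x_{-k}$. The function $J$ is radial in $x_k$, so by \eqref{eq:zk} the map $x_k\mapsto z_k$ carries the measure $J\dd x_k$ to the Lebesgue measure on a subinterval of $[0,\infty)$. Consequently,
\begin{align}\label{eq:subst}
\int_\C(b_k)_+^s\,J\dd x_k\le\int_0^\infty\Bigl(t_k\Bigl(1+\frac1s\Bigr)-\frac vs\Bigr)_+^s\dd v=e_s\,t_k^{s+1}.
\end{align}
Since $q_k$ does not depend on $x_k$, \eqref{eq:pt4} and \eqref{eq:subst} give
\begin{align}
\int W_s(q)\,\M\psi\dd x\le\frac{e_s}{e_{p-1}}\sum_{k=1}^n t_k^{s+1}Q_k.
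\end{align}
Taking the infimum over the weights proves \eqref{eq:dual} for $d=2$.

\emph{Step 4: from dimension $d$ to dimension $d+2$.} Write $x_k=(x_k',x_k'')\in\R^d\times\C$. For a fixed $x'=(x_1',\ldots,x_n')$, let
\begin{align}
\psi_{x'}(y)=\bigl(\E\,\psi(S(x'),y)^{1/p}\bigr)^p,\qquad y\in\C.
\end{align}
The phases in different coordinates are independent, so $\M\psi(x)=\M\psi_{x'}(x'')$. Put $\bar\psi=\int_\C\psi(\cdot,y)\dd y$ and $\bar q_k=\int q_k\dd x''_{-k}$. By \eqref{eq:Minkowski},
\begin{align}
\int_\C\psi_{x'}(y)\dd y\le\M\bar\psi(x').
\end{align}
The right side is finite for almost every $x'$, because it is at most $\E\,\bar\psi(S(x'))$, whose integral over $x_1'$ is $\int\psi$. The planar case now yields, for almost every $x'$,
\begin{align}
\int W_s(q)\,\M\psi\dd x''\le\frac{e_s}{e_{p-1}}\,W_{s+1}(\bar q)\,\M\bar\psi(x').
\end{align}
The family $\bar q$ is admissible in dimension $d$, with the same integrals $Q_k$. Integrate over $x'$, and apply \eqref{eq:dual} in dimension $d$ with the parameter $s+1$. By \eqref{eq:Omega}, $\frac{e_s}{e_{p-1}}K_d(s+1)=K_{d+2}(s)$, which completes the induction.
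\end{pf}

The next lemma, valid in every dimension, converts an inequality such as \eqref{eq:dual} into an R-EPI.

\begin{lemma}\label{lem:duality}
Let $p>1$ or $p<-\frac d2$. Suppose that $H\colon(\R^d)^n\to[0,\infty]$ satisfies
\begin{align}\label{eq:H}
\int W_p(q)\,H^p\dd x\le K\,W_{p+d/2}(Q)
\end{align}
for every admissible $q$. If $(X_1,\ldots,X_n)$ has a bounded and compactly supported density $f$, then
\begin{align}
\Bigl(\int fH\dd x\Bigr)^p\le K\Bigl(\sum_{k=1}^nN_\alpha(X_k|X_{-k})\Bigr)^{-d/2}.
\end{align}
\end{lemma}

\begin{pf}
Let $r_k(x_{-k})$ be the $L^\alpha$ norm of $f$ in the variable $x_k$, and let $B_k=\int r_k\dd x_{-k}\in(0,\infty)$. Write $N_k=N_\alpha(X_k|X_{-k})$, so that $B_k^\alpha=N_k^{d(1-\alpha)/2}$. Put
\begin{align}
\Sigma=\sum_kN_k,\qquad t_k=\frac{N_k}{\Sigma},\qquad q_k=t_k^{1-p-d/2}\,\frac{r_k}{B_k}.
\end{align}
By \eqref{eq:W}, $W_{p+d/2}(Q)\le\sum_kt_k=1$. Almost everywhere on $\{f>0\}$ all the $q_k$ are positive, and there $W_p(q)^{1-\alpha}=\sum_kq_k^{1-\alpha}$ by Fact~\ref{fact:W}. Therefore
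\begin{align}
\int_{\{f>0\}}f^\alpha\,W_p(q)^{1-\alpha}\dd x=\sum_kt_k^{1-d(1-\alpha)/2}B_k^\alpha=\Sigma^{d(1-\alpha)/2}.
\end{align}
Apply \eqref{eq:Holder} on $\{f>0\}$ with $F=W_p(q)H^p$ and $G=f^\alpha W_p(q)^{1-\alpha}$. Since $F^{1/p}G^{1-1/p}=fH$ and $(1-\alpha)(p-1)=-1$, the lemma follows.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:even}]
Assume first that $\alpha<\infty$, and that the joint density $f$ is bounded and compactly supported. The density $g$ of $S_n$ then has the same two properties. Let $\psi=g^\alpha/\|g\|_\alpha^\alpha$ and $H(x)=\E\,\psi(S(x))^{1/p}$, so that
\begin{align}
\int fH\dd x=\E\,\psi(S_n)^{1/p}=\|g\|_\alpha.
\end{align}
Proposition~\ref{prop:even} with $s=p$ gives \eqref{eq:H} with $K=K_d(p)=c_{\alpha,d}^{-d/2}$. Since $N_\alpha(S_n)=\|g\|_\alpha^{-2p/d}$, Lemma~\ref{lem:duality} yields \eqref{eq:main}. For such $f$, the case $\alpha=\infty$ follows by letting $\alpha\to\infty$, using dominated convergence for the integrals $B_k$.

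For a general $f$, apply this result to the normalized versions of $f_i=\min\{f,i\}\,1_{\{|x|\le i\}}$. As $i\to\infty$, the normalizing constants tend to~1. By monotone convergence, the values of $\|g\|_\alpha$ and $B_k$ which correspond to $f_i$ increase to those of $f$, finite or not. This proves \eqref{eq:main}.

Items 1) and 2) are proved in Appendix~\ref{app:optimal}. Items 3) and 4) follow from \eqref{eq:c-even}, because $e_s\to e$ as $|s|\to\infty$, the function $e_s$ increases for $s>0$, and $\prod_{j=1}^me_j=(m+1)^m/m!$.
\end{pf}

\begin{remark}
Theorem~\ref{thm:even} also contains the independent case, with no phases and no symmetry. By \cite[Theorem~I.1]{WM}, replacing independent summands by their spherically symmetric decreasing rearrangements does not increase the R\'enyi entropy of the sum, and it preserves the entropies of the summands. Hence \eqref{eq:BC} holds with $c=c_{\alpha,d}$ in even dimensions. For $\alpha=\infty$, this is the constant in \cite{MMX}.
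\end{remark}

Oleszkiewicz and Pe\l czy\'nski \cite{OP} proved that a section of the unit polydisc in $\C^n$ by a complex hyperplane has at most twice the volume of a coordinate section. Their proof uses the product structure and estimates for Bessel functions. Theorem~\ref{thm:even} shows that rotation invariance is enough; neither a product structure nor convexity is needed.

\begin{corollary}\label{cor:slicing}
Let $D\subset\C^n$ be a non-empty bounded open set which is invariant under rotations of the individual coordinates, and let $D_k\subset\C^{n-1}$ be its projection along the $k$-th coordinate. For every unit vector $a\in\C^n$ and every $w\in\C$,
\begin{align}\label{eq:slicing}
\vol_{2n-2}\Bigl\{x\in D\colon\sum_ka_kx_k=w\Bigr\}
\le2\,\Bigl(\sum_{k=1}^n\frac{|a_k|^2}{\vol_{2n-2}(D_k)}\Bigr)^{-1}
\le2\max_k\vol_{2n-2}(D_k).
\end{align}
Equality holds for the unit polydisc with $a=(1,1,0,\ldots,0)/\sqrt2$ and $w=0$.
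\end{corollary}

\begin{pf}
Suppose that all the $a_k$ are non-zero. Let $U$ be uniform on $D$, and $X_k=a_kU_k$. Then
\begin{align}
N_\infty(X_k|X_{-k})=|a_k|^2\,\frac{\vol_{2n}(D)}{\vol_{2n-2}(D_k)}.
\end{align}
The incoherent sum has the law of $\sum_kX_k$, whose density at $w$ is the left side of \eqref{eq:slicing} divided by $\vol_{2n}(D)$. Since $c_{\infty,2}=\frac12$, Theorem~\ref{thm:even} gives \eqref{eq:slicing} for almost every $w$. As $D$ is open, the volume of the section is lower semicontinuous in $(a,w)$ by Fatou's lemma, so \eqref{eq:slicing} holds for all $a$ and $w$. In the stated equality case, the section has volume $2\pi^{n-1}$ and each $D_k$ has volume $\pi^{n-1}$.
\end{pf}

\section{Odd Dimensions and the Real Line}
\label{sec:odd}

In an odd dimension, one coordinate carries only a random sign. In this section, $\eps=(\eps_1,\ldots,\eps_n)$ is uniform on $\{-1,1\}^n$ and independent of the summands. Define
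\begin{align}\label{eq:theta}
\theta_\alpha=\frac{\Omega_1(p-1)^2}{2\pi e_{p-1}},\qquad \theta_\infty=\lim_{\alpha\to\infty}\theta_\alpha=\frac2\pi.
\end{align}

\begin{theorem}\label{thm:odd}
Let $d$ be odd and $\alpha\in(\frac d{d+2},1)\cup(1,\infty]$. Let $X_1,\ldots,X_n$ be random vectors in $\R^d$ with an arbitrary joint density, and let $S_n$ be their incoherent sum. Then
\begin{align}\label{eq:odd}
N_\alpha(S_n)\ge\tilde c_{\alpha,d}\sum_{k=1}^nN_\alpha(X_k|X_{-k}),\qquad
\tilde c_{\alpha,d}=\begin{cases}c_{\alpha,d},&\alpha\le\frac d{d+1},\\[1mm]
\theta_\alpha^{1/d}\,c_{\alpha,d},&\alpha>\frac d{d+1},\end{cases}
\end{align}
with $c_{\alpha,d}$ in \eqref{eq:c}. Moreover:
\begin{enumerate}
\item No constant larger than $c_{\alpha,d}$ is valid for all $n$, so \eqref{eq:odd} is sharp for $\alpha\le\frac d{d+1}$. For $0<\alpha\le\frac d{d+2}$, no positive constant is valid for all $n$.
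\item $\frac{8\pi}{27}\le\theta_\alpha<1$ for $\alpha\in[\frac12,1)$, $\frac2\pi\le\theta_\alpha<1$ for $\alpha>1$, and $\theta_\alpha\to1$ as $\alpha\to1$.
\item For $d=1$, the signs may be revealed:
\begin{align}\label{eq:signs}
\max_{\sigma\in\{-1,1\}^n}N_\alpha\Bigl(\sum_k\sigma_kX_k\Bigr)\ge
N_\alpha\Bigl(\sum_k\eps_kX_k\,\Big|\,\eps\Bigr)\ge\tilde c_{\alpha,1}\sum_{k=1}^nN_\alpha(X_k|X_{-k}).
\end{align}
\end{enumerate}
\end{theorem}

For instance, $\tilde c_{1/2,1}=\frac2\pi$, which is optimal, while $\tilde c_{2,1}=\frac{108}{125}$ and $\tilde c_{\infty,1}=\frac13$. The Shannon analogue of \eqref{eq:signs}, with constant~1, is a case of the entropic Brascamp--Lieb inequality \cite{CCE}.

The role of Lemma~\ref{lem:walk} is now played by Bessel's inequality on the discrete cube, and by the following variant of it, which is proved in Appendix~\ref{app:level}.

\begin{lemma}\label{lem:level}
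Let $\beta>0$ and $\Lambda(v)=\int_0^ve^{\beta w^2/2}\dd w$. Let $\xi$ be a real function of $\eps$, and $\omega_k=\E[\eps_k\Lambda(\xi)]$. Then
\begin{align}
\E\,e^{\beta\xi^2/2}\ge\sqrt{1+\beta|\omega|^2}.
\end{align}
\end{lemma}

\begin{proposition}\label{prop:real}
Let either $1<p\le s$ or $p\le s<-\frac12$. For each $\sigma\in\{-1,1\}^n$, let $\psi_\sigma$ be a probability density on $\R$, and let $H(x)=\E\,\psi_\eps(\langle\eps,x\rangle)^{1/p}$ for $x\in\R^n$. For every admissible $q$,
\begin{align}\label{eq:real}
\int W_s(q)\,H^p\dd x\le\frac{\Omega_1(s)}C\,W_{s+1/2}(Q)
\end{align}
holds with $C=\Omega_1(p-1)$. If also $\frac{p-1}2\le s<0$, then it holds with $C=\sqrt{2\pi e_{p-1}}$.
\end{proposition}

\begin{pf}
As in Step~1 of the proof of Proposition~\ref{prop:even}, we may assume that $0<\psi_\sigma<\infty$. Let $u$ be a continuous positive function on an open interval, to be chosen, with $C=\int u^{p-1}<\infty$. Let $Z_\sigma$ be the increasing map which carries $\psi_\sigma$ to the density $u^{p-1}/C$. It is locally absolutely continuous, and almost everywhere
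\begin{align}
\psi_\sigma=\frac1C\,u(Z_\sigma)^{p-1}Z_\sigma'.
\end{align}
For $x\in\R^n$, put
\begin{align}
Z=Z_\eps(\langle\eps,x\rangle),\qquad\zeta_k(x)=\E[\eps_kZ],\qquad J(x)=\E\,Z_\eps'(\langle\eps,x\rangle).
\end{align}
As a function of $x_k$, $\zeta_k$ is increasing and locally absolutely continuous, and its derivative is $J$ because $\eps_k^2=1$. By \eqref{eq:Holder}, for almost every $x$,
\begin{align}\label{eq:real1}
H^p\le\frac JC\,\bigl(\E\,u(Z)\bigr)^{p-1}.
\end{align}
We choose $u$ in two ways, so that in both cases $1+\frac{1-|\zeta|^2}{2s}$ is positive and
\begin{align}\label{eq:real2}
\bigl(\E\,u(Z)\bigr)^{p-1}\le\Bigl(1+\frac{1-|\zeta|^2}{2s}\Bigr)^s.
\end{align}
Note that the positivity is automatic for $s<-\frac12$.

\emph{Case 1.} Let $u(y)=1+\frac{1-y^2}{2(p-1)}$ on the interval where it is positive, so that $C=\Omega_1(p-1)$. Bessel's inequality gives $\E Z^2\ge|\zeta|^2$. Hence, for either sign of $p-1$,
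\begin{align}
\bigl(\E\,u(Z)\bigr)^{p-1}\le\Bigl(1+\frac{1-|\zeta|^2}{2(p-1)}\Bigr)^{p-1},
\end{align}
with a positive base on the right. Fact~\ref{fact:Bernoulli} with $r=p-1$ yields \eqref{eq:real2}.

\emph{Case 2.} Suppose that $\frac{p-1}2\le s<0$, and let $\beta=1-\alpha=\frac1{1-p}\in(0,1)$. With $\Lambda$ as in Lemma~\ref{lem:level}, define $u$ on $\R$ by
\begin{align}
u\bigl(\sqrt\alpha\,\Lambda(v)\bigr)=\sqrt\alpha\,e^{\beta v^2/2}.
\end{align}
The substitution $y=\sqrt\alpha\,\Lambda(v)$ gives
\begin{align}
C=\sqrt{e_{p-1}}\int_\R\sqrt\alpha\,e^{-\alpha v^2/2}\dd v=\sqrt{2\pi e_{p-1}}.
\end{align}
Write $Z=\sqrt\alpha\,\Lambda(\xi)$. Lemma~\ref{lem:level} with $\omega=\zeta/\sqrt\alpha$ shows that
\begin{align}
\E\,u(Z)\ge\sqrt{\alpha+\beta|\zeta|^2}=\Bigl(1+\frac{1-|\zeta|^2}{p-1}\Bigr)^{1/2}.
\end{align}
Raising this to the negative power $p-1$, and using Fact~\ref{fact:Bernoulli} with $r=\frac{p-1}2$, yields \eqref{eq:real2}.

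Finally, fix positive weights $t_k$ with sum~1, and let $b_k=t_k+\frac{t_k-\zeta_k^2}{2s}$. These numbers sum to $1+\frac{1-|\zeta|^2}{2s}$, and they are positive if $s<-\frac12$. By \eqref{eq:real1}, \eqref{eq:real2} and \eqref{eq:split},
\begin{align}
W_s(q)\,H^p\le\frac1C\sum_kq_k\,(b_k)_+^s\,J.
\end{align}
For fixed $x_{-k}$, the substitution $v=\zeta_k$ gives
\begin{align}
\int_\R(b_k)_+^s\,J\dd x_k\le\int_\R\Bigl(t_k+\frac{t_k-v^2}{2s}\Bigr)_+^s\dd v=\Omega_1(s)\,t_k^{s+1/2}.
\end{align}
Integrating over $x_{-k}$, summing over $k$, and taking the infimum over the weights proves \eqref{eq:real}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:odd}]
The limiting arguments in the proof of Theorem~\ref{thm:even} apply unchanged. We therefore assume that $\alpha<\infty$, and that the joint density $f$ is bounded and compactly supported.

Let $d=2m+1$. Proposition~\ref{prop:real}, with $s=p+m$ and all the $\psi_\sigma$ equal, gives \eqref{eq:dual} in dimension one with $K_1(s)$ replaced by $\theta_\alpha^{-1/2}K_1(s)$. The factor $\theta_\alpha^{-1/2}$ can be dropped if $\frac{p-1}2\le p+m<0$, which holds when $\frac d{d+2}<\alpha\le\frac d{d+1}$. Step~4 of the proof of Proposition~\ref{prop:even} does not use the parity of the dimension. Applying it $m$ times gives \eqref{eq:dual} in dimension $d$, with $s=p$ and the constant $\tilde c_{\alpha,d}^{\,-d/2}$. Inequality \eqref{eq:odd} now follows from Lemma~\ref{lem:duality}, exactly as \eqref{eq:main} did.

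For Item~3), let $g_\sigma$ be the density of $\sum_k\sigma_kX_k$, and take $\psi_\sigma=g_\sigma^\alpha/\|g_\sigma\|_\alpha^\alpha$ and $s=p$ in Proposition~\ref{prop:real}. Then $\int fH\dd x=\E\|g_\eps\|_\alpha$, and the middle term of \eqref{eq:signs} equals $(\E\|g_\eps\|_\alpha)^{-2p}$. The second inequality in \eqref{eq:signs} thus follows from Lemma~\ref{lem:duality}. The first holds because the middle term is a power mean of the numbers $N_\alpha(\sum_k\sigma_kX_k)$.

Items 1) and 2) are proved in Appendices~\ref{app:optimal} and~\ref{app:theta}, respectively.
\end{pf}

\section{Example: Filtering an Input with Memory}
\label{sec:example}

Ram and Sason \cite[Section~V]{RS} used their R-EPIs to bound the entropy at the output of a filter driven by i.i.d.\ data. Theorem~\ref{thm:even} allows the input to have memory. Let $\{X(j)\}$ be a complex process whose phases are i.i.d., uniform, and independent of its amplitudes. The amplitudes may be dependent in any way, provided that they have joint densities. Let
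\begin{align}
Y(j)=\sum_{k=0}^{L-1}H_k\,X(j-k),
\end{align}
with non-zero complex taps $H_k$. Let $\underline h_\alpha$ be the smallest conditional R\'enyi entropy of one of these $L$ input samples given the other $L-1$. For every $\alpha>\frac12$ with $\alpha\ne1$, Theorem~\ref{thm:even} with $d=2$ gives
\begin{align}\label{eq:filter}
h_\alpha\bigl(Y(j)\bigr)\ge\underline h_\alpha+\log\sum_{k=0}^{L-1}|H_k|^2+\log\frac{\alpha^{\frac1{\alpha-1}}}{(1+1/\alpha')^{\alpha'}}.
\end{align}
The last term cannot be improved uniformly over all filters.

\begin{example}
Take the taps $(2,-1,-1)$ considered in \cite{RS}, and $\alpha=2$, so that $c_{2,2}=\frac89$. By \eqref{eq:filter}, the output entropy exceeds $\underline h_2$ by at least $\log\frac{16}3\approx1.674$ nats. The tightest bound in \cite{RS} requires i.i.d.\ inputs, and for $d=2$ it gives $1.639$ nats. An i.i.d.\ Gaussian input achieves $\log6\approx1.792$ nats.
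\end{example}

\section{Summary}
\label{sec:summary}

The R\'enyi entropy power of an incoherent sum dominates, up to a constant, the sum of the conditional entropy powers of the summands, whatever their joint density. In every dimension, the constant can be chosen independently of the number of summands if and only if $\alpha>\frac d{d+2}$. Theorem~\ref{thm:even} determines its optimal value for all orders in even dimensions, and Corollary~\ref{cor:slicing} is the resulting extension of polydisc slicing. Theorem~\ref{thm:odd} determines the optimal value in odd dimensions for $\alpha\le\frac d{d+1}$, and it replaces the random signs by a deterministic choice on the real line.

Two problems are not settled here. In odd dimensions with $\alpha>\frac d{d+1}$, the optimal constant is only located in the interval $[\theta_\alpha^{1/d}c_{\alpha,d},\,c_{\alpha,d}]$. We also do not determine the optimal constant for a fixed number of summands.

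\appendices

\section{Upper Bounds on the Constant}
\label{app:optimal}

Testing an R-EPI in the central limit regime is an idea used in \cite{MM,LMM}. We apply it to the generalized Gaussian densities, which maximize the R\'enyi entropy under a covariance constraint \cite{CHV}.

Let $d\ge1$, and suppose that \eqref{eq:question} holds with a constant $c$ for all $n$. If the summands are independent copies of a vector $Y$ as in Fact~\ref{fact:CLT}, then $S_n$ has the law of their ordinary sum. Letting $n\to\infty$ gives
\begin{align}\label{eq:test}
c\,N_\alpha(Y)\le2\pi e_{p-1}\,\sigma^2.
\end{align}

Let $p>1$ or $p<-\frac d2$, and put $\phi(y)=\bigl(1+\frac{d-|y|^2}{2p}\bigr)_+$. Integration by parts, together with the identity $\phi^p=\phi\cdot\phi^{p-1}$, gives
\begin{align}
\int|y|^2\phi^{p-1}=d\,\Omega_d(p),\qquad
\Bigl(1+\frac d{2p}\Bigr)\int\phi^{p-1}-\frac1{2p}\int|y|^2\phi^{p-1}=\Omega_d(p).
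\end{align}
Hence $\int\phi^{p-1}=\Omega_d(p)$, and $\phi^{p-1}/\Omega_d(p)$ is the density of a vector $Y_\alpha$ with covariance $I$. Since $\alpha(p-1)=p$, the $\alpha$-th power of this density has integral $\Omega_d(p)^{1-\alpha}$. Therefore
\begin{align}\label{eq:GG}
N_\alpha(Y_\alpha)=\Omega_d(p)^{2/d}.
\end{align}
Letting $p\downarrow1$ shows that \eqref{eq:GG} also holds for $\alpha=\infty$, with $Y_\infty$ uniform on the ball of radius $\sqrt{d+2}$.

For $\alpha>1$, take $Y=Y_\alpha$ in \eqref{eq:test}. For $\frac d{d+2}<\alpha<1$, let $Y$ be $Y_\alpha$ conditioned on a centered ball, and let the radius tend to infinity; then $\sigma^2\to1$ and $N_\alpha(Y)\to N_\alpha(Y_\alpha)$. In both cases we obtain $c\le c_{\alpha,d}$.

Now let $\alpha\le\frac d{d+2}<\gamma<1$. Since $N_\alpha\ge N_\gamma$, applying \eqref{eq:test} to the truncations of $Y_\gamma$ gives $c\le2\pi e_{p-1}\,\Omega_d(\gamma')^{-2/d}$. By scaling,
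\begin{align}
\Omega_d(s)=\Bigl(1+\frac d{2s}\Bigr)^{s+d/2}\int_{\R^d}\Bigl(1+\frac{|y|^2}{2|s|}\Bigr)^s\dd y,\qquad s<-\tfrac d2,
\end{align}
and this tends to infinity as $s\uparrow-\frac d2$. Letting $\gamma\downarrow\frac d{d+2}$ shows that $c\le0$.

\section{Proof of Lemma~\ref{lem:level}}
\label{app:level}

Let $\chi(v)=v\Lambda(v)-\frac1\beta\,e^{\beta v^2/2}$. Then $\chi'=\Lambda$ and $\chi''(v)=e^{\beta v^2/2}$. Thus $\chi$ is convex and even, and its Taylor coefficients of positive order are non-negative. For $v\in\R^n$ and $V=\langle\eps,v\rangle$, convexity gives
\begin{align}
\chi(V)\ge\chi(\xi)+\Lambda(\xi)(V-\xi)=V\Lambda(\xi)-\tfrac1\beta\,e^{\beta\xi^2/2}.
\end{align}
Taking expectations,
\begin{align}\label{eq:B1}
\E\,e^{\beta\xi^2/2}\ge\beta\,\langle v,\omega\rangle-\beta\,\E\,\chi(V).
\end{align}
Let $G$ be a standard Gaussian variable. As in the classical proof of Khintchine's inequality, a term-by-term comparison shows that $\E V^{2j}\le\E(|v|G)^{2j}$ for every $j\ge1$. If $\beta|v|^2<1$, Gaussian integration by parts then yields
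\begin{align}\label{eq:B2}
\E\,\chi(V)\le\E\,\chi(|v|G)=\Bigl(|v|^2-\frac1\beta\Bigr)\E\,e^{\beta|v|^2G^2/2}=-\frac1\beta\sqrt{1-\beta|v|^2}.
\end{align}
Choose $v=\omega/\lambda$ with $\lambda=\sqrt{1+\beta|\omega|^2}$, so that $1-\beta|v|^2=\lambda^{-2}$. By \eqref{eq:B1} and \eqref{eq:B2},
\begin{align}
\E\,e^{\beta\xi^2/2}\ge\frac{\beta|\omega|^2+1}\lambda=\lambda.
\end{align}

\section{Bounds on $\theta_\alpha$}
\label{app:theta}

Let $g_+(x)=\Gamma(x+1)\,x^{-x}$ and $g_-(x)=\Gamma(x)\,x^{-x}$. The beta integral gives
\begin{align}
\Omega_1(s)&=\sqrt{2\pi}\,\frac{g_+(s)}{g_+(s+\frac12)},& e_s&=\frac{g_+(s)}{g_+(s+1)},&& s>0,\\
\Omega_1(-\mu)&=\sqrt{2\pi}\,\frac{g_-(\mu-\frac12)}{g_-(\mu)},& e_{-\mu}&=\frac{g_-(\mu-1)}{g_-(\mu)},&&\mu>1.
\end{align}
With $\mu=\frac1{|1-\alpha|}$, \eqref{eq:theta} becomes
\begin{align}
\theta_\alpha=\frac{g_+(\mu)\,g_+(\mu+1)}{g_+(\mu+\frac12)^2}\quad(\alpha>1),\qquad
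\theta_\alpha=\frac{g_-(\mu-\frac12)^2}{g_-(\mu-1)\,g_-(\mu)}\quad(\alpha<1).
\end{align}
Thus $-\log\theta_\alpha$ is a second difference, with step $\frac12$, of $-\log g_+$ or of $\log g_-$. By the integral formula for the trigamma function, the second derivatives of these two functions are
\begin{align}
\int_0^\infty\Bigl(1-\frac t{e^t-1}\Bigr)e^{-xt}\dd t\qquad\text{and}\qquad
\int_0^\infty\Bigl(\frac t{1-e^{-t}}-1\Bigr)e^{-xt}\dd t.
\end{align}
Both are positive and decrease to zero as $x\to\infty$. In each of the two ranges, $\theta_\alpha$ therefore increases to~1 as $\mu$ increases. The endpoint values are $\theta_\infty=\frac2\pi$ (at $\mu=0$) and $\theta_{1/2}=\frac{8\pi}{27}$ (at $\mu=2$), which proves Item~2) of Theorem~\ref{thm:odd}.

\begin{thebibliography}{99}

\bibitem{Arimoto} S.~Arimoto, ``Information measures and capacity of order $\alpha$ for discrete memoryless channels,'' in \emph{Topics in Information Theory}, Colloq. Math. Soc. J\'anos Bolyai, vol.~16, pp.~41--52, 1977.

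\bibitem{Ball} K.~Ball, ``Cube slicing in $\R^n$,'' \emph{Proc. Amer. Math. Soc.}, vol.~97, pp.~465--473, 1986.

\bibitem{Barthe} F.~Barthe, ``On a reverse form of the Brascamp--Lieb inequality,'' \emph{Invent. Math.}, vol.~134, pp.~335--361, 1998.

\bibitem{Bernardi} O.~Bernardi, ``Short proof of Rayleigh's theorem and extensions,'' arXiv:1007.4870.

\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{BC} S.~G. Bobkov and G.~P. Chistyakov, ``Entropy power inequality for the R\'enyi entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, pp.~708--714, 2015.

\bibitem{Brzezinski} P.~Brzezinski, ``Volume estimates for sections of certain convex bodies,'' \emph{Math. Nachr.}, vol.~286, pp.~1726--1743, 2013.

\bibitem{CCE} E.~A. Carlen and D.~Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol.~19, pp.~373--405, 2009.

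\bibitem{CHV} J.~Costa, A.~Hero and C.~Vignat, ``On solutions to multivariate maximum $\alpha$-entropy problems,'' \emph{Lecture Notes in Computer Science}, vol.~2683, pp.~211--226, 2003.

\bibitem{HJ} J.~Hao and V.~Jog, ``An entropy inequality for symmetric random variables,'' arXiv:1801.03868.

\bibitem{JLPP} B.~Jaye, G.~V. Livshyts, G.~Paouris and P.~Pivovarov, ``Remarks on the R\'enyi entropy of a sum of IID random variables,'' arXiv:1904.08038.

\bibitem{Johnson} O.~Johnson, ``A conditional entropy power inequality for dependent variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, pp.~1581--1583, 2004.

\bibitem{Knothe} H.~Knothe, ``Contributions to the theory of convex bodies,'' \emph{Michigan Math. J.}, vol.~4, pp.~39--52, 1957.

\bibitem{LMM} J.~Li, A.~Marsiglietti and J.~Melbourne, ``Further investigations of R\'enyi entropy power inequalities and an entropic characterization of $s$-concave densities,'' arXiv:1901.10616.

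\bibitem{MMR} M.~Madiman, J.~Melbourne and C.~Roberto, ``A quantitative entropy power inequality for dependent random vectors,'' arXiv:2512.19002.

\bibitem{MMX} M.~Madiman, J.~Melbourne and P.~Xu, ``Rogozin's convolution inequality for locally compact groups,'' arXiv:1705.00642.

\bibitem{MM} A.~Marsiglietti and J.~Melbourne, ``On the entropy power inequality for the R\'enyi entropy of order $[0,1]$,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, pp.~1387--1396, 2019.

\bibitem{OP} K.~Oleszkiewicz and A.~Pe\l czy\'nski, ``Polydisc slicing in $\C^n$,'' \emph{Studia Math.}, vol.~142, pp.~281--294, 2000.

\bibitem{RS} E.~Ram and I.~Sason, ``On R\'enyi entropy power inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, pp.~6800--6815, 2016.

\bibitem{Rioul} O.~Rioul, ``Information theoretic proofs of entropy power inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~33--55, 2011.

\bibitem{Shannon} C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, pp.~379--423 and 623--656, 1948.

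\bibitem{Stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inform. and Control}, vol.~2, pp.~101--112, 1959.

\bibitem{Takano} S.~Takano, ``The inequalities of Fisher information and entropy power for dependent variables,'' in \emph{Proc. 7th Japan--Russia Symposium on Probability Theory and Mathematical Statistics}, World Scientific, pp.~460--470, 1996.

\bibitem{WM} L.~Wang and M.~Madiman, ``Beyond the entropy power inequality, via rearrangements,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~5116--5137, 2014.

\bibitem{WuLi} H.~Wu and Y.~Li, ``Dimension-uniform sharpness in R\'enyi entropy power inequalities,'' arXiv:2612.24538.

\end{thebibliography}

\end{document}
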